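\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Arc}{\mathcal{A}}
\newcommand{\Curve}{\mathcal{K}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Whips and the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of a theorem of Preston~\cite{geometry}: the
exponential map of the $L^2$ metric on the space of inextensible strings is
differentiable, but is not $C^1$. We treat strings in $\RN$ for all $N\ge2$, and all
integer Sobolev indices $m\ge 3$.

After reflection through its fixed end, a whip is an odd curve
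$\eta(t,\cdot)\colon[-1,1]\to\RN$ with $\abs{\eta_s}\equiv1$. Together with its tension
$\sigma$, it obeys
\begin{equation}\label{whip}
\eta_{tt}=(\sigma\eta_s)_s,\qquad
\sigma_{ss}-\abs{\eta_{ss}}^2\sigma=-\abs{\eta_{st}}^2,\qquad \sigma(t,\pm1)=0.
\end{equation}
Let $\Curve^k$ be the Hilbert space of odd curves with norm
$$ \norm{f}_{\Curve^k}^2=\sum_{j=1}^k\int_{-1}^1(1-s^2)^j\abs{f^{(j)}(s)}^2\,ds. $$
(Including $j=0$ gives an equivalent norm.) The arc space $\Arc^k$ consists of the
unit-speed curves in $\Curve^k$, and $T_\gamma\Arc^k$ of the $w\in\Curve^k$ with
$\langle w',\gamma'\rangle\equiv0$. By a \emph{geodesic} we mean a unit-speed solution of
\eqref{whip} in $L^\infty([0,T];\Curve^{m+1})\cap W^{1,\infty}([0,T];\Curve^m)$. Fix
$\gamma\in\Arc^{m+1}$, and let $\Omega$ be the set of all $w\in T_\gamma\Arc^m$ for which the
geodesic with $\eta(0)=\gamma$ and $\eta_t(0)=w$ exists on $[0,1]$. Our subject is the map
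$$ \exp_\gamma\colon\Omega\to\Arc^m\subset\Curve^m,\qquad \exp_\gamma(w)=\eta(1). $$
The only result about whips that we quote is the local existence theorem needed to
define it.

In \cite[Theorem 4.1]{geometry} the derivative is bounded by means of energies weighted
by powers of the tension. That argument rests on the weighted Sobolev inequalities, Green
function bounds and tension estimates of \cite{motion}, and it takes for granted that a
family of solutions can be differentiated in its parameter. The failure of $C^1$
\cite[Theorem 4.2]{geometry} is shown for a straight $\gamma$, in the manner of
Constantin-Kolev~\cite{ck}, by solving the Jacobi equation along a rotating rod and
locating conjugate points. Iguchi and Takayama have since developed the weighted theory
of both the nonlinear and the linearized equations, allowing gravity, and have proved
strong continuity in time \cite{IT1,IT2,IT3}; they treat closed strings in \cite{IT4}.

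Our starting point is that the unit tangent $\eta_s$ solves a nondegenerate wave equation
on the round sphere $S^4$. Removing the degeneracy by raising the dimension is not a new
idea. Takayama~\cite{takayama} identifies the weighted spaces with radial Sobolev spaces
on a disc, a device also used in \cite{IT2}, and to my recollection a radial substitution
in $\mathbb{R}^4$ is suggested for planar whips at the end of \cite{motion}. The sphere has
the advantage that the weights and the boundary disappear together, and that the equation
becomes invariant under rotations.

In Section \ref{spheresection} we identify the spaces $\Curve^k$ with ordinary Sobolev spaces
on $S^4$, so that the usual product rule replaces all the weighted inequalities. In Section
\ref{geodesicsection} we prove one energy inequality, and deduce from it that nearby
solutions almost obey the superposition principle.

In Section \ref{expsection} we conclude that difference quotients converge, so no existence
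theory for the linearized equation is required. At each $w\ne0$ the resulting differential
gains a derivative and is therefore compact, while at $w=0$ it is the identity. Hence
$\exp_\gamma$ is not $C^1$. This argument uses no explicit solution, and it applies to every
$\gamma$.

Our statement differs from the printed one in one respect. The constant in
\cite[Theorem 4.1]{geometry} is said to depend only on the norms of $\gamma$ and $w$, although
the proof there uses a bound on the geodesic and a positive lower bound on
$\sigma/(1-s^2)$. Our constant depends on the same bound on the geodesic and on a lower bound
for $\norm{w}_{L^2}$. Appendix \ref{zeroappendix}, which the proof does not use, shows that a
correction is unavoidable: the bound as printed is false, and the derivative at $w=0$ is in
general only a G\^ateaux derivative. There we also give a valid bound in terms of the
initial data. Our theorems hold on the whole of $\Omega$; we neither assume nor prove that
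$0$ is an interior point of it.

\section{Sobolev spaces on the sphere}\label{spheresection}

Regard $s$ as the height function on the unit sphere $S^4\subset\mathbb{R}^5$, so that functions
of $s$ become zonal functions on $S^4$. For these the volume element is
$2\pi^2(1-s^2)\,ds$, and we have $\nabla f\cdot\nabla g=(1-s^2)f'g'$ and
$\Delta f=(1-s^2)f''-4sf'$. The conformal Laplacian $L=2-\Delta$ therefore acts by
\begin{equation}\label{Lzonal}
Lf=-\big((1-s^2)f\big)''.
\end{equation}
We write $H^r=H^r(S^4)$, with norm $\norm{f}_r=\norm{L^{r/2}f}_{L^2}$. For a pair $U$, the symbol
$\norm{U}_r$ denotes the norm in $E^r=H^r\times H^{r-1}$.

\begin{lemma}\label{liftlemma}
For each integer $k\ge0$, the map $f\mapsto f'$ is an isomorphism from $\Curve^{k+1}$ onto the
space of even zonal functions in $H^k$.
\end{lemma}

\begin{proof}
For $j\ge1$, Cauchy-Schwarz bounds $\int(1-s^2)^{j-1}\abs{g-g(0)}^2\,ds$ by a multiple of
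$\int(1-s^2)^j\abs{g'}^2\,ds$. Thus $\Curve^1\subset L^2$. Approximating $f^{(k+1)}$ by polynomials
and integrating, we also see that odd polynomials are dense in $\Curve^{k+1}$. The Legendre
polynomials satisfy $LP_n'=n(n+1)P_n'$, so the $P_n'$ are the zonal harmonics, and
$$ \int_{-1}^1(1-s^2)^jP_n^{(j)}P_l^{(j)}\,ds=\frac{2\delta_{nl}}{2n+1}\,\frac{(n+j)!}{(n-j)!}
\qquad(j\le n). $$
Hence for $f=\sum_{n\text{ odd}}c_nP_n$, both $\norm{f}^2_{\Curve^{k+1}}$ and $\norm{f'}_k^2$ are
comparable to $\sum n^{2k+1}\abs{c_n}^2$.
\end{proof}

In four dimensions, multiplication $H^p\times H^q\to H^r$ is continuous whenever
$0\le r\le\min\{p,q\}$ and $r<p+q-2$; see for example \cite{BH}. So for $p>2$, functions in $H^p$
are multipliers of $H^r$ for $0\le r\le p$. Since $m\ge3$, we also have
\begin{equation}\label{products}
\begin{gathered}
H^{m-1}\cdot H^{m-1}\subset H^{m-3/2},\qquad H^{m-1}\cdot H^{m-2}\subset H^{m-5/2},\\
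H^{m-3/2}\cdot H^q\subset H^{q-1}\quad\text{for $1\le q\le m-\tfrac12$}.
\end{gathered}
\end{equation}
We will use these together with the identity
\begin{equation}\label{leibniz}
L(fg)=(Lf)g-2\nabla f\cdot\nabla g-f\Delta g.
\end{equation}

The letter $X$ stands for any of the ten rotation fields $x_i\partial_j-x_j\partial_i$. They commute
with $\Delta$ and span every tangent space, so $\norm{f}_{k+1}$ is comparable to
$\norm{f}_k+\sum_X\norm{Xf}_k$ for integers $k\ge0$.

\section{The geodesic equation on the sphere}\label{geodesicsection}

Geodesics exist by the main result of \cite{motion}.

\begin{theorem}[Preston]\label{existence}
For $m\ge3$, $\gamma\in\Arc^{m+1}$ and $w\in T_\gamma\Arc^m$, there is a unique geodesic on some
interval $[0,T]$, $T>0$, with $\eta(0)=\gamma$ and $\eta_t(0)=w$.
\end{theorem}

Put $u=\eta_s$ and $\sigma=(1-s^2)a$. Differentiating the first equation of \eqref{whip} in $s$ and
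using \eqref{Lzonal}, we obtain
\begin{equation}\label{sphere}
u_{tt}+L(au)=0,\qquad Aa=\abs{u_t}^2,\qquad\abs{u}=1,\qquad\text{where }A=L+\abs{\nabla u}^2.
\end{equation}
A \emph{solution} will mean a solution of \eqref{sphere} on $[0,T]\times S^4$, zonal or not, for
which $U=(u,u_t)$ is bounded in $E^m$. Any rotation of a solution is a solution.

From now on $T\le1$. We fix a number $R$ such that all the states $U$ under discussion satisfy
$\norm{U}_m\le R$, and all the nonconstant geodesics satisfy $\norm{w}_{L^2}\ge1/R$. Constants implied
by $\lesssim$ depend only on $m$, $N$ and $R$.

\subsection{The tension}

We first study the elliptic equation at a fixed time.

\begin{lemma}\label{tensionlemma}
For $U=(u,p)\in E^m$, the equation $Aa=\abs{p}^2$ has a unique solution $a\in H^1$, and
$\norm{a}_{m+1/2}\lesssim1$. The linear operator
$$ B(v,q)=A^{-1}\big(2\langle p,q\rangle-2a\langle\nabla u,\nabla v\rangle\big) $$
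satisfies $\norm{BV}_{m-1/2}\lesssim\norm{V}_{m-1}$. If $a+b$ is the solution corresponding to $U+V$,
then
\begin{gather}
\norm{b}_{m+1/2}\lesssim\norm{V}_m,\qquad\norm{b}_{m-1/2}\lesssim\norm{V}_{m-1},\label{bbounds}\\
\norm{b-BV}_{m-1/2}\lesssim\norm{V}_{m-1}\norm{V}_m.\label{btaylor}
\end{gather}
\end{lemma}

\begin{proof}
The potential $\abs{\nabla u}^2$ is nonnegative and lies in $H^{m-3/2}$. By Lax-Milgram, $Af=g$ has a
unique solution with $\norm{f}_1\le\norm{g}_0$. Now $f=L^{-1}(g-\abs{\nabla u}^2f)$, where the potential
costs one derivative by \eqref{products} and $L^{-1}$ gains two. Iterating gives
$\norm{A^{-1}g}_{r+2}\lesssim\norm{g}_r$ for $0\le r\le m-\frac32$. All the claims follow from this,
\eqref{products}, and the identities (with $V=(v,q)$)
\begin{align*}
Ab&=\langle2p+q,q\rangle-(a+b)\langle2\nabla u+\nabla v,\nabla v\rangle,\\
A(b-BV)&=\abs{q}^2-(a+b)\abs{\nabla v}^2-2b\langle\nabla u,\nabla v\rangle.\qedhere
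\end{align*}
\end{proof}

Along a geodesic, $a=A^{-1}\abs{u_t}^2$ is continuous, and zonal by uniqueness. So $(1-s^2)a$ solves
the boundary value problem in \eqref{whip}, and it equals $\sigma$ by the maximum principle. Thus
every geodesic does give a solution. For any solution, $u_{tt}=-L(au)$ is bounded in $H^{m-2}$, so
$U$ is Lipschitz in time with values in $E^{m-1}$. By Lemma \ref{tensionlemma} and the embedding
$H^{m-1/2}\subset L^\infty$, we get
\begin{equation}\label{aupper}
\abs{a}+\abs{\nabla a}+\abs{a_t}\lesssim1.
\end{equation}
For the lower bound we borrow a barrier from Grigor'yan-Hansen~\cite{GH}.

\begin{lemma}\label{positivelemma}
Along a nonconstant geodesic we have $a\gtrsim1$.
\end{lemma}

\begin{proof}
The quantity $\int\abs{\eta_t}^2\,ds$ is conserved, its derivative being
$-2\int\sigma\langle\eta_s,\eta_{st}\rangle\,ds=0$. Hence $\norm{u_t}_0\gtrsim1$ by Lemma \ref{liftlemma}.
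Put $f=L^{-1}\abs{u_t}^2$ and $g=L^{-1}(\abs{\nabla u}^2f)$. The kernel of $L^{-1}$ is
$(4\pi^2\abs{x-y}^2)^{-1}\ge(16\pi^2)^{-1}$, so $f\gtrsim1$ and $g\ge0$; also $g\lesssim1$ by
\eqref{products}. The function $\Phi=fe^{-g/f}$ is convex and homogeneous of degree one in $(f,g)$,
and so
$$ L\Phi\le(1+g/f)e^{-g/f}Lf-e^{-g/f}Lg\le\abs{u_t}^2-\abs{\nabla u}^2\Phi. $$
Thus $A(\Phi-a)\le0$. Testing against $(\Phi-a)_+$ gives $a\ge\Phi\gtrsim1$.
\end{proof}

\subsection{The energy inequality}

The linearized equation contains one term, $(Lb)u$, which is half a derivative too rough. As
is usual for wave maps (see \cite{SS}), we exploit the fact that it is parallel to $u$.

\begin{lemma}\label{energylemma}
Let $(u,a)$ come from a nonconstant geodesic. Suppose that $V=(v,v_t)$ is bounded in $E^m$ and
Lipschitz in $E^{m-1}$, that $b$ is bounded in $H^m$, and that $v_{tt}+L(av+bu)=F$. Then
$\norm{V(t)}_{m-1}^2\lesssim\norm{V(0)}_{m-1}^2+\int_0^tM^2$, where
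$$ M=\norm{V}_{m-1}+\norm{b}_{m-1/2}+\norm{F}_{m-2}+\norm{\partial_t\langle u,v\rangle}_{m-3/2}. $$
\end{lemma}

\begin{proof}
By \eqref{leibniz} we have
\begin{align*}
v_{tt}-a\Delta v+(Lb)u&=F-(La)v+2\nabla a\cdot\nabla v+2\nabla b\cdot\nabla u+b\Delta u,\\
\langle u,v_t\rangle&=\partial_t\langle u,v\rangle-\langle u_t,v\rangle.
\end{align*}
By \eqref{products}, the right sides are $O(M)$ in $H^{m-2}$ and in $H^{m-3/2}$ respectively.

Apply a product $Z$ of at most $m-2$ rotation fields, and put $z=Zv$. In each commutator term on
the left, at most $m-2$ derivatives fall on $a$ or $u$, and at most $m-3$ on $\Delta v$, $Lb$ or $v_t$.
The commutators arising from $a\Delta v$, $(Lb)u$ and $\langle u,v_t\rangle$ are therefore $O(M)$ in
$$ H^{5/2}\cdot L^2\subset L^2,\qquad H^2\cdot H^{1/2}\subset L^2,\qquad H^2\cdot H^1\subset H^{1/2} $$
respectively. Consequently
$$ \norm{z_{tt}-a\Delta z+(ZLb)u}_0+\norm{\langle u,z_t\rangle}_{1/2}\lesssim M. $$
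Integrating by parts and using \eqref{aupper}, we find
\begin{equation}\label{energy}
\frac{d}{dt}\int_{S^4}\big(\abs{z_t}^2+a\abs{\nabla z}^2+\abs{z}^2\big)
\lesssim M^2+\norm{ZLb}_{-1/2}\norm{\langle u,z_t\rangle}_{1/2}\lesssim M^2.
\end{equation}
The computation is legitimate because $z$, $z_t$, $z_{tt}$ are bounded in $H^2$, $H^1$, $L^2$. By Lemma
\ref{positivelemma}, the sum of these energies over all $Z$ is comparable to $\norm{V}_{m-1}^2$.
\end{proof}

The following approximate superposition principle is the basis of the next section.

\begin{proposition}\label{superprop}
Let $U$ come from a nonconstant geodesic, and let $U+V_i$ be finitely many solutions. Then
\begin{equation}\label{lipschitz}
\norm{V_i(t)}_{m-1}\lesssim\norm{V_i(0)}_{m-1},
\end{equation}
and every linear combination $V=\sum\lambda_iV_i$ satisfies
\begin{equation}\label{super}
\norm{V(t)}_{m-1}\lesssim\norm{V(0)}_{m-1}
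+\sum_i\norm{\lambda_iV_i(0)}_{m-1}\,\norm{V_i}_{L^2(0,t;E^m)}.
\end{equation}
\end{proposition}

\begin{proof}
Write the $i$th solution as $(u+v_i,a+b_i)$. Subtracting the equations gives
\begin{equation}\label{difference}
\partial_t^2v_i+L(av_i+b_iu)=-L(b_iv_i),\qquad\langle u,v_i\rangle=-\tfrac12\abs{v_i}^2.
\end{equation}
By \eqref{products}, \eqref{leibniz}, \eqref{bbounds} and \eqref{btaylor},
\begin{equation}\label{errors}
\norm{L(b_iv_i)}_{m-2}+\norm{\langle v_i,\partial_tv_i\rangle}_{m-3/2}+\norm{b_i-BV_i}_{m-1/2}
\lesssim\norm{V_i}_{m-1}\norm{V_i}_m.
\end{equation}
Apply Lemma \ref{energylemma} to $V$ and $b=\sum\lambda_ib_i$. Since $B$ is linear,
$$ M\lesssim\norm{V}_{m-1}+\sum_i\norm{\lambda_iV_i}_{m-1}\norm{V_i}_m. $$
When $V=V_i$ this says $M\lesssim\norm{V}_{m-1}$, and Gronwall's inequality gives \eqref{lipschitz}.
Inserting \eqref{lipschitz} into the sum and using Gronwall's inequality again gives \eqref{super}.
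\end{proof}

\section{Differentiability of the exponential map}\label{expsection}

To use \eqref{super} we need nearby geodesics to be close in $E^m$. This follows from \eqref{super}
itself, applied to rotated solutions. The argument is modeled on that of Bona-Smith~\cite{BS}, with
difference quotients in place of smoothed data.

\begin{lemma}\label{continuitylemma}
Along a nonconstant geodesic, $U$ is continuous in time with values in $E^m$. The set
$\Omega\setminus\{0\}$ is open, and the map $w\mapsto U$ from it to $C([0,1];E^m)$ is continuous.
\end{lemma}

\begin{proof}
Let $\rho_h$ be the flow of $X$, and put $\delta_hU=(U\circ\rho_h-U)/h$. At each time
$\norm{\delta_hU}_{m-1}\lesssim1$, and as $h\to0^+$ we have $\delta_hU\to XU$ in $E^{m-1}$ and
$U\circ\rho_h\to U$ in $E^m$. By dominated convergence,
$$ \epsilon(h)=h+\sum_X\Big(\norm{\delta_hU(0)-XU(0)}_{m-1}
+\norm{U\circ\rho_h-U}_{L^2(0,T;E^m)}\Big)\longrightarrow0. $$
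Let $\tilde U$ come from a nonconstant geodesic with $\norm{\tilde U(0)-U(0)}_m\le h$. Apply
\eqref{super}, based at $\tilde U$, to the solutions $\tilde U\circ\rho_k$, $U\circ\rho_h$ and $U$, with
coefficients $1/k$, $-1/h$ and $1/h$. Then $V=\delta_k\tilde U-\delta_hU$, and each
$\norm{\lambda_iV_i(0)}_{m-1}$ is $O(1)$. Letting $k\to0$, we obtain
$$ \norm{X\tilde U(t)-\delta_hU(t)}_{m-1}\lesssim\epsilon(h)+\norm{\tilde U-U}_{L^2(0,t;E^m)}. $$

The case $\tilde U=U$ shows that $XU$ is the uniform limit of the continuous curves $\delta_hU$ in
$E^{m-1}$, which proves the first claim. It also lets us replace $\delta_hU$ by $XU$ in the general
case. Summing over $X$, adding \eqref{lipschitz}, and applying Gronwall's inequality, we get
$$ \norm{\tilde U(t)-U(t)}_m\lesssim\epsilon(h) $$
for as long as both solutions exist and are bounded by $R$.

Now let $T=1$. Choose $R>\sup_t\norm{U}_m+1$ with $\norm{w}_{L^2}>1/R$, and then take $h$ small. By
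the last estimate, the continuous function $\norm{\tilde U(t)}_m$ cannot reach $R$ for $t\le1$. A
geodesic bounded by $R$ on $[0,t_*)$ has a limit at $t_*$, strongly in $E^{m-1}$ and weakly in $E^m$.
The limit satisfies the constraints, so Theorem \ref{existence} continues the geodesic past $t_*$.
Hence $\tilde U$ exists on $[0,1]$, and the estimate holds there.
\end{proof}

\begin{theorem}\label{diffthm}
Let $m\ge3$, $\gamma\in\Arc^{m+1}$ and $w\in\Omega$, and let $(\eta,\sigma)$ be the corresponding
geodesic. In every direction $y\in T_\gamma\Arc^m$, the derivative $D(\exp_\gamma)_w(y)$ exists in
$\Curve^m$. It equals $\xi(1)$, where $\xi\in C([0,1];\Curve^m)\cap C^1([0,1];\Curve^{m-1})$ solves
\begin{equation}\label{jacobi}
\xi_{tt}=(\sigma\xi_s+\phi\eta_s)_s,\qquad
\phi_{ss}-\abs{\eta_{ss}}^2\phi=2\sigma\langle\eta_{ss},\xi_{ss}\rangle-2\langle\eta_{st},\xi_{st}\rangle,
\end{equation}
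with $\phi(t,\pm1)=0$, $\langle\xi_s,\eta_s\rangle\equiv0$, $\xi(0)=0$ and $\xi_t(0)=y$.

At $w=0$ we have $D(\exp_\gamma)_0(y)=y$. At every $w\ne0$ the map $\exp_\gamma$ is Fr\'echet
differentiable, and
\begin{equation}\label{gain}
\norm{D(\exp_\gamma)_w(y)}_{\Curve^m}\le C\norm{y}_{\Curve^{m-1}}\le C\norm{y}_{\Curve^m},
\end{equation}
where $C$ depends only on $m$, $N$, and upper bounds for $\norm{w}_{L^2}^{-1}$ and
$\sup_t(\norm{\eta}_{\Curve^{m+1}}+\norm{\eta_t}_{\Curve^m})$.
\end{theorem}

\begin{proof}
Suppose $w\ne0$. For small $y$, let $U+V^y$ be the solution given by the velocity $w+y$. Then
$V^y(0)=(0,y')$, so $\norm{V^y(0)}_{m-1}\lesssim\norm{y}_{\Curve^{m-1}}$. By Lemma \ref{continuitylemma},
$\nu(y)=\sup_t\norm{V^y}_m$ tends to zero as $y\to0$ in $\Curve^m$. For any $y$, \eqref{super} gives
\begin{equation}\label{cauchy}
\sup_t\norm{h^{-1}V^{hy}-k^{-1}V^{ky}}_{m-1}\lesssim\norm{y}_{\Curve^{m-1}}\big(\nu(hy)+\nu(ky)\big)
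\end{equation}
whenever $hy$ and $ky$ are small. Hence $J^y=\lim_{h\to0}h^{-1}V^{hy}$ exists in $C([0,1];E^{m-1})$.
It is homogeneous in $y$, and it is additive by \eqref{super} applied to
$h^{-1}(V^{h(x+y)}-V^{hx}-V^{hy})$. By \eqref{lipschitz},
$\sup_t\norm{J^y}_{m-1}\lesssim\norm{y}_{\Curve^{m-1}}$. Taking $h=1$ and $k\to0$ in \eqref{cauchy} gives
$$ \sup_t\norm{V^y-J^y}_{m-1}\lesssim\norm{y}_{\Curve^{m-1}}\,\nu(y)=o(\norm{y}_{\Curve^m}). $$
In view of Lemma \ref{liftlemma}, this proves Fr\'echet differentiability and \eqref{gain}.

Write $J^y=(v,v_t)$ and $b=BJ^y$. Divide the equations \eqref{difference} for $V^{hy}$ by $h$, and let
$h\to0$ using \eqref{errors}. We find $v_{tt}+L(av+bu)=0$ and $\langle u,v\rangle=0$. Put
$\xi=\int_0^sv$ and $\phi=(1-s^2)b$. Integrating from $s=0$ gives the first equation of \eqref{jacobi},
since both of its sides are odd. The second is the definition of $B$.

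Now suppose $w=0$. Rescaling time shows that for small $h>0$, $\exp_\gamma(\pm hy)$ is the position at
time $h$ of the geodesic with initial velocity $\pm y$. That geodesic is a $C^1$ curve in $\Curve^m$ by
Lemma \ref{continuitylemma}, so the derivative is $y$. In this case $\xi=ty$ and $\phi=0$ solve
\eqref{jacobi}.
\end{proof}

The solution $\xi$ is unique in the stated class. Indeed, for any two solutions $\xi$ and $\zeta$ of
\eqref{jacobi} with the boundary and tangency conditions, integration by parts shows that
$\int(\langle\xi,\zeta_t\rangle-\langle\xi_t,\zeta\rangle)\,ds$ is constant. The construction above, run
backward from a time $t_0$, provides $\zeta$ with $\zeta(t_0)=0$ and $\zeta_t(t_0)=\xi(t_0)$. If $\xi$ has zero
initial data, it follows that $\int\abs{\xi(t_0)}^2\,ds=0$.

The second half of Preston's theorem is an immediate consequence of the derivative gained in
\eqref{gain}.

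\begin{theorem}\label{notc1thm}
For every $m\ge3$ and every $\gamma\in\Arc^{m+1}$, the map $\exp_\gamma$ fails to be $C^1$ at $0$. In
fact, for every nonzero $w\in\Omega$, the operator $D(\exp_\gamma)_w-D(\exp_\gamma)_0$ from
$T_\gamma\Arc^m$ to $\Curve^m$ has norm at least $1$.
\end{theorem}

\begin{proof}
The space $T_\gamma\Arc^m$ is infinite-dimensional, since it contains $\int_0^sfS\gamma'$ for every
smooth even $f$ and every skew matrix $S$. Let $y_n$ be an orthonormal sequence in it. By Lemma
\ref{liftlemma} and Rellich's theorem, $y_n\to0$ in $\Curve^{m-1}$. So $D(\exp_\gamma)_w(y_n)\to0$ in
$\Curve^m$ by \eqref{gain}, whereas $D(\exp_\gamma)_0(y_n)=y_n$ has norm $1$. Since $\Omega$ contains all
small multiples of any given vector, the differential is discontinuous at $0$.
\end{proof}

\appendix

\section{The dependence of the bound on the velocity}\label{zeroappendix}

Here we show that the two qualifications in Theorem \ref{diffthm} are necessary. In particular, no
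function of the norms of $\gamma$ in $\Curve^{m+1}$ and $w$ in $\Curve^m$ bounds the differential. It
suffices to consider motions in a plane, which we identify with $\mathbb{C}$.

\begin{proposition}
Let $\gamma(s)=s$ and $m\ge3$. For every $r>0$, the operator norm of $D(\exp_\gamma)_w$ is unbounded on
$\{w\in\Omega:\norm{w}_{\Curve^m}=r\}$. Moreover $\exp_\gamma$ is not Fr\'echet differentiable at $0$.
\end{proposition}

\begin{proof}
We perturb the rotating rod of \cite{geometry} by a high mode. For odd $n\ge3$, let $y_n=ic_nP_n$ with
$c_n>0$ and $\norm{y_n}_{\Curve^m}=1$. Put $2\mu^2=n(n+1)-2$ and $w=i\omega\gamma+\beta y_n$. We claim that
$w\in\Omega$ for large $n$, and that
\begin{equation}\label{asymptotic}
\exp_\gamma(w)=e^{i\omega}\Big(\gamma+\beta\,\frac{\sin\omega\mu}{\omega\mu}\,y_n\Big)+O(\mu^{-5/4})
\quad\text{in $\Curve^m$},
\end{equation}
uniformly for $(\omega,\beta)$ in any compact subset of $(0,\infty)\times\mathbb{R}$. In proving this we let
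constants depend on the compact set.

Write $u=e^{i(\omega t+\chi)}$ and $a=\frac12\omega^2+b$. Then \eqref{sphere} becomes
$$ \chi_{tt}=a\Delta\chi+2\nabla b\cdot\nabla\chi,\qquad
Ab=2\omega\chi_t+\chi_t^2-\tfrac12\omega^2\abs{\nabla\chi}^2. $$
The function $z=\beta(\omega\mu)^{-1}\sin(\omega\mu t)\,c_nP_n'$ solves $z_{tt}=\frac12\omega^2\Delta z$, has the
same initial data as $\chi$, and satisfies $\norm{(z,z_t)}_q\lesssim\mu^{q-m}$ for each $q$. So
$\psi=\chi-z$ has zero initial data, and
$$ \psi_{tt}-a\Delta\psi=F,\qquad\text{where } F=b\Delta z+2\nabla b\cdot\nabla\chi. $$
Let $\Psi=(\psi,\psi_t)$ and $Q=\mu\norm{\Psi}_{m-1}+\norm{\Psi}_m$. As long as $Q\le1$, the estimates of
Section \ref{geodesicsection} hold with $R$ independent of $n$. Substitute $\chi=z+\psi$ into $Ab$. We
bound the terms containing $\psi$ by \eqref{products}. For the terms quadratic in $z$ we use
$H^{m-5/4}\cdot H^{m-1}\subset H^{m-3/2}$ and $H^{m-5/4}\cdot H^{m-2}\subset H^{m-5/2}$. This yields
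$$ \mu\norm{F}_{m-2}+\norm{F}_{m-1}\lesssim\mu\norm{b}_{m-1/2}+\norm{b}_{m+1/2}\lesssim Q+\mu^{-1/4}. $$
The usual energy inequality $\norm{\Psi(t)}_j^2\lesssim\int_0^t\norm{F}_{j-1}^2$ holds for $j=m-1$, by the
proof of Lemma \ref{energylemma} without the rough term. It holds for $j=m$ by applying that case to
$\delta_h\psi$ and using Gronwall's inequality. Hence $Q\lesssim\mu^{-1/4}$. For large $n$, therefore, $Q$
never reaches $1$, and the geodesic continues to $t=1$. Finally
$$ \norm{e^{i\chi}-1-i\chi}_{m-1}\lesssim\norm{\chi}_{m-1/2}\norm{\chi}_{m-1}\lesssim\mu^{-3/2}, $$
which proves \eqref{asymptotic}.

Now let $0<\varepsilon\le r/4$, let $\omega$ range over $[\varepsilon,2\varepsilon]$, and set
$\beta=(r^2-\frac43\omega^2)^{1/2}$. Then $\norm{w}_{\Curve^m}=r$ and $\beta\ge r/2$. For large $n$ there is a
subinterval of length $\pi/\mu$ on which $\sin\omega\mu$ passes from $1$ to $-1$. The corresponding arc of
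velocities has length at most $c/\mu$, while by \eqref{asymptotic} the images of its endpoints are at
least $(r/(2\varepsilon)-c)/\mu$ apart, with $c$ an absolute constant. By the mean value inequality, the
differential has norm at least $r/(2c\varepsilon)-1$ somewhere on the arc. Letting $\varepsilon\to0$ proves
the first statement.

For the second, take $\omega=\beta=\varepsilon$, so that $\norm{w}_{\Curve^m}\le2\varepsilon$. As $n\to\infty$,
$$ \exp_\gamma(w)-\gamma-w=(e^{i\varepsilon}-1-i\varepsilon)\gamma-\varepsilon y_n+o(1). $$
For small $\varepsilon$ and large $n$, this has norm at least $\varepsilon/2$.
\end{proof}

If $\norm{w}_{L^2}$ is taken into account, then for short geodesics there is a bound in terms of the
initial data alone.

\begin{proposition}
For each $K$ there are $\tau>0$ and $C$ with the following property. If $\norm{\gamma}_{\Curve^{m+1}}\le K$ and
$0<\norm{w}_{\Curve^m}\le\min\{\tau,K\norm{w}_{L^2}\}$, then $w\in\Omega$ and
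$$ \norm{D(\exp_\gamma)_w(y)}_{\Curve^m}\le C\,\norm{y}_{\Curve^{m-1}}/\norm{w}_{\Curve^m}. $$
\end{proposition}

\begin{proof}
Let $U$ come from the geodesic with initial velocity $w/\norm{w}_{\Curve^m}$. As long as $\norm{U}_m\le R$,
the sum $\mathcal{E}$ of the energies \eqref{energy} for $V=\delta_hU$ satisfies $\mathcal{E}'\lesssim\mathcal{E}$.
Also $\abs{a_t}\lesssim a$ and $\norm{U_t}_{m-1}\lesssim1$. The upper and lower bounds for $a(0)$ depend only
on $K$. Letting $h\to0$, we get $\norm{U(t)}_m\le C_0e^{C_1t}$, where $C_0\ge K$ depends on $K$ but not on $R$.
Take $R=2C_0$. By Lemma \ref{continuitylemma} and the continuation argument in its proof, the geodesic
exists and is bounded by $R$ up to a time $\tau\le1$ depending only on $K$. Now apply the proof of Theorem
\ref{diffthm} at time $t=\norm{w}_{\Curve^m}$, and rescale time.
\end{proof}

\end{document}
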